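\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[tiny]{titlesec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Non-Archimedean Analogues of Lutwak's Projection and Busemann's Intersection Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Lutwak's inequality for affine quermassintegrals and Busemann's intersection inequality over every non-Archimedean local field, commutative or not, with sharp constants and all cases of equality. No convexity is assumed. We also show that the affine quermassintegrals are supermultiplicative, which yields Lutwak's conjectured comparison of the orders $k$ and $l$ whenever $k$ divides $l$. In place of symmetrization we use a structure theorem: all projections of a compact set are bounded from below, simultaneously, by a geometric mean of projections of lattices.
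\end{abstract}

\section{Introduction}

Two sharp affine inequalities compare the volume of a convex body in $\mathbb R^n$ with its $m$-dimensional sections and projections. The one for sections is due to Busemann \cite{Bu}, Busemann--Straus \cite{BS} and Grinberg \cite{Gr}. The one for projections was conjectured by Lutwak \cite{Lu} and proved by Milman and Yehudayoff \cite{MY}. Saroglou and Wannerer \cite{SW} recently examined the role of the scalars. They established the first inequality over $\mathbb C$ and $\mathbb H$, and conjectured the second.

By Pontryagin's theorem, $\mathbb R$, $\mathbb C$ and $\mathbb H$ are the only connected locally compact division rings. In this paper we prove both inequalities over all the remaining non-discrete ones. Thus $\F$ will denote a \emph{non-Archimedean local field}, that is, a finite-dimensional division algebra over $\mathbb Q_p$ or over a field of Laurent series with coefficients in a finite field. Let $\OO$ be its ring of integers. The part of the ellipsoids is played by the \emph{lattices}, the images of $\OO^n$ under $\GL(n,\F)$. A \emph{body} is a non-empty compact set in $\F^n$ all of whose non-empty relatively open subsets have positive measure. Every compact set of positive measure contains a body of the same measure.

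We write $\Gr_m$ for the Grassmannian of $m$-dimensional subspaces of $\F^n$, equipped with its $\GL(n,\OO)$-invariant probability measure, and $P_W\colon\F^n\to\F^n/W$ for the quotient map. Haar measures $|\cdot|$ are normalized so that $\OO^n$, its sections and its projections have measure one. For $1\le m\le n$, the $m$th \emph{affine quermassintegral} of a body $K$ is
\[
\Phi_m(K)=\int_{\Gr_{n-m}}|P_WK|^{-n}\,dW .
\]
Our first main result is the non-Archimedean case of the conjecture in \cite{SW}.

\begin{theorem}\label{thm-L}
Let $1\le m\le n-1$. Every body $K\subseteq\F^n$ satisfies
\[
\Phi_m(K)\le |K|^{-m}.
\]
Equality holds if and only if $K$ is a translate of a lattice.
\end{theorem}

Jensen's inequality then gives the isoperimetric inequalities
\[
\int_{\Gr_{n-m}}|P_WK|\,dW\ge|K|^{m/n}.
\]
The theorem also has a purely combinatorial special case.

\begin{corollary}\label{cor-finite}
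Let $k$ be a finite field, let $A\subseteq k^n$ be non-empty, and let $P\colon k^n\to k^m$ be a uniformly random linear surjection, $1\le m\le n-1$. Then
\[
\EE\,(\#PA)^{-n}\le(\#A)^{-m},
\]
with equality if and only if $A$ is an affine subspace.
\end{corollary}

Lutwak \cite{Lu} conjectured more. In our normalization, he asked whether $\Phi_k^{1/k}\le\Phi_l^{1/l}$ for all $k<l$. Theorem~\ref{thm-L} is the case $l=n$. Our second result settles further cases.

\begin{theorem}\label{thm-super}
If $k,l\ge1$ and $k+l\le n$, then every body $K\subseteq \F^n$ satisfies
\[
\Phi_k(K)\,\Phi_l(K)\le\Phi_{k+l}(K).
\]
In particular, $\Phi_k(K)^{1/k}\le\Phi_l(K)^{1/l}$ whenever $k$ divides $l\le n$. Lattices give equality.
\end{theorem}

The third result concerns sections. Together with \cite{BS,Gr,SW}, it gives the intersection inequality over every non-discrete locally compact division ring.

\begin{theorem}\label{thm-B}
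Let $1\le m\le n-1$. Every body $K\subseteq\F^n$ satisfies
\[
\int_{\Gr_m}|K\cap E|^n\,dE\le|K|^m .
\]
For $m\geq2$, equality holds if and only if $K$ is a lattice. For $m=1$, it holds if and only if $K\OO\subseteq K$.
\end{theorem}

In Section~\ref{sec-centroid} we add an analogue of the Lutwak--Zhang inequality for polar centroid bodies.

The proofs in \cite{MY,SW} rest on symmetrization. This tool has no direct counterpart here, because a fiber of $K$ need not have the measure of any ball. Theorems~\ref{thm-L} and~\ref{thm-super} come instead from the following structure theorem, in which $h$ denotes differential entropy.

\begin{theorem}\label{thm-box}
Let $V$ be a finite-dimensional vector space over $\F$, and let $X$ be uniformly distributed on a compact set $K\subseteq V$ of positive measure. There are lattices $\Lambda_t\subseteq V$, $0<t<1$, depending on $t$ in a piecewise constant way on compact subintervals, such that
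\[
\log|K|=\int_0^1\log|\Lambda_t|\,dt
\]
and, for every surjective linear map $P$ defined on $V$,
\[
\log|PK|\ge h(PX)\ge\int_0^1\log|P\Lambda_t|\,dt .
\]
\end{theorem}

Three questions are not answered by this paper. We do not settle the conjecture of \cite{SW} over $\mathbb C$ and $\mathbb H$. We do not obtain a non-Archimedean version of Busemann's random simplex inequality, and our proof of Theorem~\ref{thm-B} avoids it. Finally, we compare the orders $k<l$ only if $k$ divides $l$ or $l=n$.

\subsection{Relation to other work}

Integral geometry over non-Archimedean fields was developed by Kulkarni--Lerario \cite{KL} and B\"urgisser--Kulkarni--Lerario \cite{BKL}. Alesker \cite{Al} introduced a non-Archimedean counterpart of the space of valuations on convex sets. We are not aware of earlier versions of the inequalities above in this setting. Over finite fields, bounds for the number of small projections of a set are a much studied topic, see Chen \cite{Ch} and Bright--Gan \cite{BG}. Corollary~\ref{cor-finite} is a moment bound of this kind with the exact constant.

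Theorem~\ref{thm-box} resembles the box theorem of Bollob\'as and Thomason \cite{BT}, which treats coordinate projections in $\mathbb R^n$. It may be viewed as a dual form of the principle that Brascamp--Lieb constants on finite abelian groups are attained at subgroups, see \cite{CDKSY,BJ}, and \cite{BC} for locally compact abelian groups. We construct the lattices by the submodularity argument that underlies Harder--Narasimhan filtrations, see for instance \cite{Gra}. The exchange of rows and columns in the proof of Theorem~\ref{thm-B} comes from the work of Drury \cite{Dr} and Christ \cite{Chr} on the $k$-plane transform.

\section{Preliminaries}

\subsection{Linear algebra over local fields}

We refer to \cite[Chapters I and II]{We} for the following facts. Let $|a|$ be the factor by which multiplication by $a\in\F$ scales Haar measure. Then $\OO=\{|a|\le1\}$. Its maximal ideal is $\pi\OO=\OO\pi$, where $|\pi|=1/q$ and $q$ is the cardinality of the residue field. We regard $\F^n$ as a right vector space of columns, with the norm $\|x\|=\max_i|x_i|$, and we put $\U(n)=\GL(n,\OO)$.

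The lattices are exactly the compact open $\OO$-submodules. There are countably many of them, and a given lattice contains only finitely many lattices of measure at least $c>0$. For $g\in\GL(n,\F)$ put $|\det g|=|g\OO^n|$, and put $|\det g|=0$ if $g$ is singular. Every invertible $g$ is a product $udu'$ with $u,u'\in\U(n)$ and $d$ diagonal. Hence $g$ scales Haar measure by $|\det g|$, whether it acts on columns from the left or on rows from the right.

\subsection{Invariant measures}

Let $\mathcal R$ and $\mathcal J$ be the sets of $m\times n$ and $n\times m$ matrices over $\OO$, respectively, whose reduction modulo $\pi$ has rank $m$. These are compact open sets on which $\U(n)$ acts transitively. We equip them with the normalized restrictions $dR$ and $dJ$ of Haar measure. The subspace $W=\ker R$ is uniformly distributed in $\Gr_{n-m}$, and $|P_WK|=|RK|$. Likewise $E=J\F^m$ is uniformly distributed in $\Gr_m$, and $J\colon\F^m\to E$ preserves measure. For compact $K$, the function $W\mapsto|P_WK|$ is a decreasing limit of the locally constant functions $|P_W(K+\Lambda)|$, where $\Lambda$ runs through small lattices. In particular it is measurable.

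\begin{lemma}\label{lem-polar}
Let $c^{-1}=\int_{\Mat(m,\OO)}|\det C|^{n-m}dC$. For non-negative Borel functions $f$,
\begin{align*}
\int_{\Mat(m\times n,\F)}f(T)\,dT&=c\int_{\mathcal R}\int_{\Mat(m,\F)}f(CR)\,|\det C|^{n-m}\,dC\,dR,\\
\int_{\Mat(n\times m,\F)}f(Y)\,dY&=c\int_{\mathcal J}\int_{\Mat(m,\F)}f(JC)\,|\det C|^{n-m}\,dC\,dJ.
\end{align*}
\end{lemma}

\begin{proof}
The $m\times n$ matrices of rank $m$ have full measure and form a homogeneous space under $\GL(m,\F)\times\U(n)$. If $f(T)$ is replaced by $f(ATu)$, then both sides of the first formula are multiplied by $|\det A|^{-n}$. Relatively invariant measures with the same modulus are proportional \cite[Chapter III]{Na}. Since $CR$ has entries in $\OO$ exactly when $C$ does, the constant is $c$. The second formula follows in the same way.
\end{proof}

For a lattice $\Lambda\subseteq\F^n$ and $W\in\Gr_{n-m}$ define
\[
\rho_\Lambda(W)=|\Lambda|^m\,|P_W\Lambda|^{-n}.
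\]

\begin{lemma}\label{lem-density}
Let $\Lambda=g\OO^n$. If $W$ is uniformly distributed in $\Gr_{n-m}$, then $gW$ has the density $\rho_\Lambda$. In particular, $\Phi_m(\Lambda)=|\Lambda|^{-m}$.
\end{lemma}

\begin{proof}
Let $f\geq 0$ be a Borel function on $\Gr_{n-m}$. We integrate $f(\ker T)$ over the $m\times n$ matrices $T$ with $T\Lambda\subseteq\OO^m$ in two ways. The substitution $T=T'g^{-1}$ gives $|\Lambda|^{-m}\int f(gW)\,dW$. On the other hand, write $T=CR$ and $R\Lambda=D\OO^m$. The condition on $T$ says that $CD\in\Mat(m,\OO)$, and
\[
c\int_{\{CD\in\Mat(m,\OO)\}}|\det C|^{n-m}dC=|\det D|^{-n}=|R\Lambda|^{-n}.
\]
By Lemma~\ref{lem-polar}, the integral is therefore $\int f(W)|P_W\Lambda|^{-n}dW$.
\end{proof}

\subsection{Entropy}

Let $Y$ be a random vector with a bounded, compactly supported density $f$. Its entropy $h(Y)=-\int f\log f$ is finite, and it is at most the logarithm of the measure of the support. The image of $Y$ under a surjective linear map again has a bounded, compactly supported density.

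For a lattice $\Lambda$, let $S_Y(\Lambda)\geq0$ be the Shannon entropy of the random coset $Y+\Lambda$. Then
\begin{equation}\label{eq-inf}
h(Y)=\inf_\Lambda\big(S_Y(\Lambda)+\log|\Lambda|\big).
\end{equation}
Indeed, the expression in parentheses is the entropy of the density obtained by averaging $f$ over the cosets of $\Lambda$. It is at least $h(Y)$ by Jensen's inequality. As $\Lambda$ shrinks to $\{0\}$, these averages converge to $f$ in $L^1$, while they remain uniformly bounded and supported in a fixed compact set. So their entropies converge to $h(Y)$.

We will also use that if a discrete random variable $\gamma$ is a function of $\alpha$ and also a function of $\beta$, then their Shannon entropies satisfy
\begin{equation}\label{eq-submod}
H(\alpha,\beta)+H(\gamma)\le H(\alpha)+H(\beta).
\end{equation}

\section{Comparison of compact sets with lattices}

Let $Y$ be as in the previous subsection. For $0<t<1$ put
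\[
\psi_Y(t)=\inf_\Lambda\big(S_Y(\Lambda)+t\log|\Lambda|\big).
\]
A lattice attaining the infimum will be called \emph{$t$-optimal} for $Y$.

\begin{lemma}\label{lem-psi}
For every $t$ there is a $t$-optimal lattice. On each compact subinterval of $(0,1)$, the function $\psi_Y$ is the minimum of finitely many of the affine functions $S_Y(\Lambda)+t\log|\Lambda|$. Outside a countable set of $t$, every $t$-optimal lattice satisfies $\log|\Lambda|=\psi_Y'(t)$. Moreover,
\[
\int_0^1\psi_Y'(t)\,dt=h(Y).
\]
\end{lemma}

\begin{proof}
Fix a lattice $L$ containing the support of $Y$. Two points of $L$ are congruent modulo $\Lambda$ exactly when they are congruent modulo $\Lambda\cap L$. Hence $S_Y(\Lambda\cap L)=S_Y(\Lambda)$, and only lattices $\Lambda\subseteq L$ can be optimal. By \eqref{eq-inf},
\[
S_Y(\Lambda)+t\log|\Lambda|\ge h(Y)+(1-t)\log\frac1{|\Lambda|},
\]
while $\psi_Y(t)\le t\log|L|$. For $t$ in a compact subinterval, we may therefore restrict the infimum to the finitely many $\Lambda\subseteq L$ whose measure exceeds some positive constant. This proves the first two assertions. The third follows, because the affine function of a $t$-optimal lattice lies above $\psi_Y$ and touches it at $t$.

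Since $S_Y\ge0$, equation \eqref{eq-inf} gives $\psi_Y(t)\ge t\,h(Y)$. Together with $\psi_Y(t)\le t\log|L|$, this shows that $\psi_Y(0+)=0$. For each $\Lambda$ we also have
\[
\limsup_{t\to1}\psi_Y(t)\le S_Y(\Lambda)+\log|\Lambda|,
\]
so $\psi_Y(1-)=h(Y)$ by \eqref{eq-inf}. As $\psi_Y$ is concave, the last assertion follows.
\end{proof}

The key point is that optimal lattices are compatible with projections.

\begin{proposition}\label{prop-key}
Let $P$ be a surjective linear map. If $\Lambda$ is $t$-optimal for $Y$ and $M$ is $t$-optimal for $PY$, then $M+P\Lambda$ is $t$-optimal for $PY$.
\end{proposition}

\begin{proof}
Consider the lattices
\[
\Lambda'=\Lambda\cap P^{-1}M,\qquad M'=M+P\Lambda .
\]
The map $P$ induces an isomorphism $\Lambda/\Lambda'\to M'/M$. Hence
\begin{equation}\label{eq-modular}
\log|\Lambda'|+\log|M'|=\log|\Lambda|+\log|M|.
\end{equation}
Put $\alpha=Y+\Lambda$ and $\beta=PY+M$. The pair $(\alpha,\beta)$ and the coset $Y+\Lambda'$ determine each other. The coset $PY+M'$ is a function of $\alpha$ and also a function of $\beta$. By \eqref{eq-submod},
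\[
S_Y(\Lambda')+S_{PY}(M')\le S_Y(\Lambda)+S_{PY}(M).
\]
Adding $t$ times \eqref{eq-modular}, we obtain
\[
\big(S_Y(\Lambda')+t\log|\Lambda'|\big)+\big(S_{PY}(M')+t\log|M'|\big)\le\psi_Y(t)+\psi_{PY}(t).
\]
The first term on the left is at least $\psi_Y(t)$, so the second is at most $\psi_{PY}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-box}]
By Lemma~\ref{lem-psi} we can choose $t$-optimal lattices $\Lambda_t$ for $X$ that are piecewise constant on compact subintervals. This choice does not involve $P$, and
\[
\int_0^1\log|\Lambda_t|\,dt=h(X)=\log|K|.
\]
Let $P$ be a surjective linear map. All $\Lambda_t$ lie in one lattice $L$. Thus $|P\Lambda_t|$ lies between a constant multiple of $|\Lambda_t|$ and $|PL|$, and its logarithm is integrable. By Proposition~\ref{prop-key}, $P\Lambda_t$ is contained in a $t$-optimal lattice for $PX$. Consequently $\log|P\Lambda_t|\le\psi'_{PX}(t)$ for almost every $t$. Integrating and applying Lemma~\ref{lem-psi} to $PX$, we get
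\[
\int_0^1\log|P\Lambda_t|\,dt\le h(PX)\le\log|PK|.\qedhere
\]
\end{proof}

\section{Affine quermassintegrals}

The equality case of Theorem~\ref{thm-L} rests on the following characterization of balls.

\begin{lemma}\label{lem-char}
Let $1\le m\le n-1$, and let $X$ be a random vector in $\F^n$ with a bounded, compactly supported density. Suppose that $h(P_WX)=\frac mn h(X)$ for almost every $W\in\Gr_{n-m}$. Then $X$ is uniformly distributed on a translate of a ball $\OO^n\pi^j$.
\end{lemma}

\begin{proof}
For almost every $u\in\U(n)$, the vector $\xi=uX$ satisfies $h(\xi_I)=\frac mnh(\xi)$ for all sets $I$ of $m$ coordinates. The chain rule, and the fact that conditioning does not increase entropy, give
\[
h(\xi_I)\ge\sum_{i\in I}h(\xi_i\mid\xi_1,\dots,\xi_{i-1}).
\]
The average over $I$ of either side is $\frac mnh(\xi)$, so equality holds for each $I$. For $I=\{n-m+1,\dots,n\}$ this reads $h(\xi_I)=h(\xi_I\mid\xi_{I^c})$. Thus the last $m$ coordinates of $uX$ are independent of the others. Independence is preserved under weak limits, so this is true for every $u\in\U(n)$.

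Write $X=(Y,Z)\in\F^{n-m}\times\F^m$. Let $d_Y,d_Z>0$ be the diameters of the supports of $Y$ and $Z$. The vectors $Y$ and $Z$ are independent. Taking for $u$ a shear, we see that $Y+BZ$ is independent of $Z$ for every matrix $B$ over $\OO$. So the law of $Y+Bz$ is the same for almost all $z$ with respect to the law of $Z$, and by continuity for all $z$ in its support.

Choose $z,z'$ in this support with $\|z-z'\|=d_Z$. The law of $Y$ is invariant under translation by all vectors $B(z-z')$, and these fill the ball of radius $d_Z$. In particular $d_Y\ge d_Z$. Exchanging the roles of $Y$ and $Z$, we conclude that $d_Y=d_Z=:d$ and that both laws are invariant under the ball of radius $d$. By the ultrametric inequality, each is supported in a single translate of that ball. Hence $Y$ and $Z$ are independent and uniform on such translates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-L}]
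Let $X$ and $\Lambda_t$ be as in Theorem~\ref{thm-box}. That theorem and the arithmetic--geometric mean inequality show that for every $W\in\Gr_{n-m}$,
\begin{equation}\label{eq-chain}
\frac{|K|^m}{|P_WK|^{n}}\le|K|^me^{-nh(P_WX)}\le\exp\int_0^1\log\rho_{\Lambda_t}(W)\,dt\le\int_0^1\rho_{\Lambda_t}(W)\,dt .
\end{equation}
By Lemma~\ref{lem-density}, each $\rho_{\Lambda_t}$ is a probability density. Integration over $W$ gives $|K|^m\Phi_m(K)\le1$. The same lemma shows that translates of lattices give equality.

Conversely, suppose that equality holds. Then \eqref{eq-chain} is a chain of equalities for almost every $W$. For such $W$, the function $t\mapsto\rho_{\Lambda_t}(W)$ is constant almost everywhere. Choose a lattice $\Lambda=g\OO^n$ that coincides with $\Lambda_t$ on some interval. Then $|K|^me^{-nh(P_WX)}=\rho_\Lambda(W)$ for almost every $W$, that is,
\[
h(P_WX)-\log|P_W\Lambda|=\frac mn\big(h(X)-\log|\Lambda|\big).
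\]
In terms of $X'=g^{-1}X$ and $W'=g^{-1}W$, this says that $h(P_{W'}X')=\frac mnh(X')$. By Lemma~\ref{lem-density}, $g$ preserves null sets of the Grassmannian, so Lemma~\ref{lem-char} applies to $X'$. It follows that $X$ is uniformly distributed on a translate of a lattice. Since $K$ is a body, it is the support of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-finite}]
Let $\F=k((\pi))$, and let $K\subseteq\OO^n$ be the preimage of $A$ under reduction modulo $\pi$. Then $|K|=q^{-n}\#A$. The reduction $P$ of a uniform $R\in\mathcal R$ is a uniform surjection, and $|RK|=q^{-m}\#PA$. Finally, $K$ is a translate of a lattice exactly when $A$ is an affine subspace. Now apply Theorem~\ref{thm-L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-super}]
Let $W_1\in\Gr_{n-k}$ and $W_2\in\Gr_{n-l}$ be independent and uniformly distributed. Almost surely $W=W_1\cap W_2$ has codimension $k+l$, and by invariance it is uniformly distributed. Let $\mu_W$ be the conditional law of $(W_1,W_2)$ given $W$.

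Let $\Lambda=g\OO^n$. By Lemma~\ref{lem-density}, the pair $(gW_1,gW_2)$ has the density $\rho_\Lambda(W_1)\rho_\Lambda(W_2)$, and its intersection $gW$ has the density $\rho_\Lambda(W)$. The powers of $|\Lambda|$ cancel, and we obtain
\begin{equation}\label{eq-cond}
\int|P_{W_1}\Lambda|^{-n}|P_{W_2}\Lambda|^{-n}\,d\mu_W=|P_W\Lambda|^{-n}
\end{equation}
for almost every $W$. There are only countably many lattices. Hence almost every $W$ satisfies \eqref{eq-cond} for all $\Lambda$ at once.

Fix such a $W$, and apply Theorem~\ref{thm-box} to the set $P_WK\subseteq\F^n/W$. Write the resulting lattices as $P_W\Lambda_t$ with lattices $\Lambda_t\subseteq\F^n$. If $W_1,W_2\supseteq W$, then $P_{W_1}$ and $P_{W_2}$ factor through $P_W$. As in \eqref{eq-chain}, it follows that
\[
\frac{|P_WK|^n}{|P_{W_1}K|^{n}|P_{W_2}K|^{n}}\le\int_0^1\frac{|P_W\Lambda_t|^n}{|P_{W_1}\Lambda_t|^{n}|P_{W_2}\Lambda_t|^{n}}\,dt .
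\]
By \eqref{eq-cond}, the right-hand side has integral one with respect to $\mu_W$. Therefore
\[
\int|P_{W_1}K|^{-n}|P_{W_2}K|^{-n}\,d\mu_W\le|P_WK|^{-n}.
\]
Integration over $W$ yields $\Phi_k(K)\Phi_l(K)\le\Phi_{k+l}(K)$. By induction, $\Phi_k(K)^j\le\Phi_{jk}(K)$ for $jk\le n$. Lattices give equality by Lemma~\ref{lem-density}.
\end{proof}

\section{The Busemann intersection inequality}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Let $f$ be the indicator function of the set of $n\times n$ matrices all of whose columns lie in $K$. Using the two formulas of Lemma~\ref{lem-polar} in turn, we find
\begin{align*}
\int_{\Gr_m}|K\cap E|^n\,dE&=\int_{\mathcal J}\int_{\Mat(m\times n,\F)}f(JT)\,dT\,dJ\\
&=c\int_{\mathcal J}\int_{\mathcal R}\int_{\Mat(m,\F)}f(JCR)\,|\det C|^{n-m}\,dC\,dR\,dJ\\
&=\int_{\mathcal R}\int_{\Mat(n\times m,\F)}f(YR)\,dY\,dR .
\end{align*}
Fix $R\in\mathcal R$. Its reduction has rank $m$, so some $m$ of its columns form a matrix $Q\in\U(m)$. If $f(YR)=1$, then the $m$ columns of $YQ$ lie in $K$. Since $Y\mapsto YQ$ preserves measure, the inner integral is at most $|K|^m$. This proves the inequality.

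Suppose that equality holds. The matrices $R$ whose first $m$ columns form an element $Q$ of $\U(m)$ have positive measure. Given $Q$, the next column of $R$ is $Qa$, where $a$ is uniformly distributed in $\OO^m$. Equality in the above estimate then forces
\begin{equation}\label{eq-comb}
x_1a_1+\dots+x_ma_m\in K
\end{equation}
for almost all $(x_1,\dots,x_m,a)\in K^m\times\OO^m$. Since $K$ is a body, these tuples are dense in $K^m\times\OO^m$. As $K$ is closed, \eqref{eq-comb} holds for all tuples. Thus $K\OO\subseteq K$, and also $K+K\subseteq K$ if $m\ge2$. In the latter case $K$ is a compact $\OO$-submodule of positive measure. It is therefore open, and hence a lattice.

Conversely, lattices satisfy \eqref{eq-comb} for every $m$, and bodies with $K\OO\subseteq K$ satisfy it for $m=1$. Every column of $YR$ is a combination of the columns of $YQ$ with coefficients in $\OO$. So \eqref{eq-comb} implies that the inner integral equals $|K|^m$ for each $R$.
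\end{proof}

\section{Polar centroid bodies}\label{sec-centroid}

We close with analogues of two further real results: the inequality for polars of random polytopes of Cordero-Erausquelin, Fradelizi, Paouris and Pivovarov \cite{CFPP}, and the Lutwak--Zhang inequality \cite{LZ}. As in \cite{CFPP}, the second is obtained from the first by a passage to the limit. Throughout this section, $X,X_1,X_2,\dots$ are independent and uniformly distributed in a body $K\subseteq\F^n$, and $u$ denotes a row vector.

\begin{proposition}\label{prop-polar}
For $r_1,\dots,r_j>0$ there is $\gamma\in(0,\infty]$, independent of $K$, such that
\[
\EE\,\big|\{u\colon|uX_i|\le r_i\text{ for }i=1,\dots,j\}\big|\le\frac{\gamma}{|K|},
\]
with equality if $K$ is a lattice.
\end{proposition}

\begin{proof}
After rounding down, we may assume that $r_i=1/|a_i|$ with $a_i\in\F$. For a ball $B$ centered at the origin, consider the lattice $L=B+\sum_iX_ia_i\OO$. Its polar $L^\circ=\{u\colon uL\subseteq\OO\}$ has measure $1/|L|$, and it increases to the set in the statement as $B$ shrinks to $\{0\}$.

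Let $w_i$ be uniformly distributed in $a_i\OO$, independently of each other and of the $X_i$. Given the $X_i$, the class of $\sum X_iw_i$ is uniformly distributed in $L/B$. Hence
\[
\EE|L^\circ|=\frac1{|B|}\,\PP\Big(\sum_iX_iw_i\in B\Big).
\]
Now fix the $w_i$, and let $w=w_{i_0}$ be one of largest absolute value. Conditioning on the $X_i$ with $i\ne i_0$ shows that $\sum X_iw_i$ has a density bounded by $|K|^{-1}|w|^{-n}$. This gives the inequality with $\gamma=\EE\,(\max_i|w_i|)^{-n}$. If $K$ is a lattice, then $\sum X_iw_i$ is uniformly distributed in $Kw$, so the bound is attained near the origin. Equality then follows from Fatou's lemma.
\end{proof}

\begin{theorem}\label{thm-LZ}
For every $s>0$, the quantity
\[
|K|\int_{\{\|u\|=1\}}\big(\EE|uX|^s\big)^{-n/s}\,du
\]
takes the same value on all lattices, and this value is its maximum over all bodies.
\end{theorem}

\begin{proof}
Let $\lambda>0$. Apply Proposition~\ref{prop-polar} with independent random radii satisfying $\PP(r_i\ge a)=e^{-\lambda a^s/j}$. It shows that
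\[
|K|\int\Big(\EE\,e^{-\lambda|uX|^s/j}\Big)^j\,du
\]
is the same for all lattices and is maximal for them. As $j\to\infty$, the integrand decreases to $e^{-\lambda\varphi(u)}$, where $\varphi(u)=\EE|uX|^s$. For a lattice and $j>n$ it is integrable, since the expectation is $O(1/\|u\|)$. Consequently $|K|\int e^{-\lambda\varphi(u)}du$ is also the same for all lattices and maximal for them.

Finally, decompose the space of row vectors into the spheres $\|u\|=q^l$, $l\in\mathbb Z$. By the homogeneity of $\varphi$,
\begin{align*}
\int_1^{q^s}\lambda^{n/s-1}\int e^{-\lambda\varphi(u)}\,du\,d\lambda
&=\int_{\{\|u\|=1\}}\int_0^\infty\lambda^{n/s-1}e^{-\lambda\varphi(u)}\,d\lambda\,du\\
&=\Gamma(n/s)\int_{\{\|u\|=1\}}\varphi(u)^{-n/s}\,du .
\end{align*}
The theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} S.~Alesker, \emph{Non-Archimedean analogue of the space of valuations on convex sets}, arXiv:2401.09131.
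\bibitem{BC} J.~Bennett and M.~G.~Cowling, \emph{Brascamp--Lieb inequalities on locally compact abelian groups}, arXiv:2412.11514.
\bibitem{BJ} J.~Bennett and E.~Jeong, \emph{Fourier duality in the Brascamp--Lieb inequality}, arXiv:2011.13762.
\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. \textbf{27} (1995).
\bibitem{BG} P.~Bright and S.~Gan, \emph{Exceptional set estimates in finite fields}, arXiv:2302.13193.
\bibitem{BKL} P.~B\"urgisser, A.~Kulkarni and A.~Lerario, \emph{Nonarchimedean integral geometry}, arXiv:2206.03708.
\bibitem{Bu} H.~Busemann, \emph{Volume in terms of concurrent cross-sections}, Pacific J. Math. \textbf{3} (1953).
\bibitem{BS} H.~Busemann and E.~G.~Straus, \emph{Area and normality}, Pacific J. Math. \textbf{10} (1960).
\bibitem{Ch} C.~Chen, \emph{Projections in vector spaces over finite fields}, arXiv:1702.03648.
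\bibitem{Chr} M.~Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984).
\bibitem{CDKSY} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon and K.~Yelick, \emph{Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1}, arXiv:1308.0068.
\bibitem{CFPP} D.~Cordero-Erausquelin, M.~Fradelizi, G.~Paouris and P.~Pivovarov, \emph{Volume of the polar of random sets and shadow systems}, Math. Ann. \textbf{362} (2015).
\bibitem{Dr} S.~W.~Drury, \emph{Generalizations of Riesz potentials and $L^p$ estimates for certain $k$-plane transforms}, Illinois J. Math. \textbf{28} (1984).
\bibitem{Gra} D.~R.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984).
\bibitem{Gr} E.~L.~Grinberg, \emph{Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies}, Math. Ann. \textbf{291} (1991).
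\bibitem{KL} A.~Kulkarni and A.~Lerario, \emph{$p$-adic integral geometry}, arXiv:1908.04775.
\bibitem{Lu} E.~Lutwak, \emph{Inequalities for Hadwiger's harmonic quermassintegrals}, Math. Ann. \textbf{280} (1988).
\bibitem{LZ} E.~Lutwak and G.~Zhang, \emph{Blaschke--Santal\'o inequalities}, J. Differential Geom. \textbf{47} (1997).
\bibitem{MY} E.~Milman and A.~Yehudayoff, \emph{Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. \textbf{36} (2023).
\bibitem{Na} L.~Nachbin, \emph{The Haar Integral}, Van Nostrand, 1965.
\bibitem{SW} C.~Saroglou and T.~Wannerer, \emph{Complex and quaternionic analogues of Busemann's random simplex and intersection inequalities}, arXiv preprint, 2024.
\bibitem{We} A.~Weil, \emph{Basic Number Theory}, 3rd ed., Springer, 1974.
\end{thebibliography}
\end{document}
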